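\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mani}{\mathcal{M}}
\newcommand{\mat}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{emromani}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}

\title{A Short Proof for Implicit Manifold Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mani \subset \real^d$ be a compact smooth $m$-manifold with unit reach and
no boundary. From a uniform $(\eps,\kappa)$-sample of $\mani$ with approximate
tangent spaces, Cheng and Chiu defined a function
$\varphi : \real^d \to \real^{d-m}$. They proved that if $\eps$ is below a
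threshold that decreases with $d$, then the part of its zero set within
distance $\eps$ of $\mani$ is homeomorphic to $\mani$, with Hausdorff error
$O(m^{5/2}\eps^2)$ and angular error $O(m^2\sqrt{\kappa\eps})$. We give a short
proof of this theorem for the same function. It rests on one identity, estimated
once in a submultiplicative $C^1$ norm. The bounds also improve. First, the
threshold $10^{-7}m^{-5/2}\kappa^{-1/(2m)}$ suffices for every $d$. Second, the
Hausdorff error is $O(m^2\eps^2)$ and the angular error is
$O(m^{5/2}\kappa^{1/(2m)}\eps)$. Third, the same estimate shows that the
associated projection operator converges.
\end{abstract}

\section{Introduction}

Manifold reconstruction asks for an approximation of an unknown manifold
$\mani \subset \real^d$ from finitely many of its points. The approximation
should have the topology of $\mani$, and it should be close to $\mani$ in both
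position and direction. One may output a simplicial complex on the sample
points~\cite{bg,CDR05}, or the zero set of a function. Functions with guarantees
for surfaces in $\real^3$ were given by Dey and Sun~\cite{DS} and
Kolluri~\cite{Kol}. Cheng and Chiu~\cite{CC} gave one for every dimension and
codimension, and their theorem is the subject of this paper.

The setting is as follows. The manifold $\mani$ is compact, smooth and without
boundary. It has reach 1 and dimension $m$, where $1 \leq m < d$. A set
$P \subset \mani$ is a \emph{uniform $(\eps,\kappa)$-sample} if it meets every
closed ball of radius $\eps$ centered on $\mani$, and no ball of radius $\eps$
holds more than $\kappa$ of its points. The input consists of $P$, $m$, the
radius $\gamma = 4\eps$, and an estimate of the tangent space at each point of
$P$ with angular error at most $m\gamma$. From these, Cheng and Chiu build a
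function $\varphi : \real^d \to \real^{d-m}$. Write $Z_\varphi$ for its zero set
and $\widehat{\mani}$ for the closed $\eps$-neighborhood of $\mani$. Their main
theorem~\cite[Theorem~6.1]{CC} says that for small $\eps$, the nearest point map
is a homeomorphism from $Z_\varphi \cap \widehat{\mani}$ to $\mani$, the
Hausdorff distance between these sets is $O(m^{5/2}\gamma^2)$, and corresponding
normal spaces make an angle $O(m^2\sqrt{\kappa\gamma})$. The proof goes through
twenty-one lemmas. It uses block Gershgorin sets, principal vectors, local
frames and their Jacobians, and the Brouwer fixed-point theorem.

We prove the theorem from two standard inequalities on the reach and three short
lemmas. The idea is that on a flat manifold with exact tangent spaces, a
basis-free version $F$ of $\varphi$ equals the displacement from the manifold,
whatever the weights are. On a curved manifold, the deviation of $F$ from this
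affine map is a product of two terms of size $O(m\gamma)$ plus one term of size
$O(m^2\gamma^2)$. We measure these terms in a norm that controls both values and
derivatives and is submultiplicative. One calculation then shows that the
deviation is small and is a contraction, and all the guarantees follow.

The proof gives Hausdorff distance $O(m^2\gamma^2)$ and angular error
$O(m^{5/2}\kappa^{1/(2m)}\gamma)$, and its threshold for $\eps$ does not involve
$d$. For constant $\kappa$, this answers two questions in the conclusion
of~\cite{CC}: whether the angular error can be made linear in $\eps$, and
whether the threshold can depend on $m$ instead of $d$.

The closest other work is on fitting manifolds to noisy random samples.
Fefferman, Ivanov, Kurylev, Lassas and Narayanan~\cite{FIKLN} and Fefferman,
Ivanov, Lassas and Narayanan~\cite{FILN} define a manifold through the spectral
projector of an average of projectors. In~\cite{FILN}, the projector is analyzed
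with Cauchy's integral formula, and the output is shown to be diffeomorphic to
$\mani$ with bounds free of $d$. Yao and Xia~\cite{YX} study a function of the
same form as our $F$. These papers use other weights and sampling models, and
they also estimate second derivatives to bound the reach of the output, which we
do not do. We take from them the use of a projector in place of a basis, and
from~\cite{FILN} the use of H\"older's inequality to avoid a loss exponential in
$m$. The series in Lemma~\ref{lem:projector} is the classical formula for
correcting an almost idempotent element of a Banach algebra, and is a form of
the matrix sign function~\cite[Chapter~5]{higham}. Our contribution is the
reduction of the whole analysis to Lemma~\ref{lem:main}, in which no eigenvector
or projector is differentiated by hand.

The next section recalls the function. The later sections prove the
reconstruction theorem and then the convergence of the projection operator.

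\section{Function formulation}
\label{sec:def}

Vectors and matrices are set in {\sf mathsf} font. Put $r = m\gamma = 4m\eps$.
Define $h(s) = 0$ for $s > r$, and
\[
h(s) = (1-t)^{2m}(1+2mt), \qquad t = s/r,
\]
for $s \in [0,r]$. On this interval,
\begin{equation}
h'(s) = -\frac{2}{\gamma}\,(2m+1)\,t\,(1-t)^{2m-1}.
\label{eq:h}
\end{equation}
This vanishes at both ends, so $\mat{x} \mapsto h(\norm{\mat{x}-\mat{p}})$ is
$C^1$ on $\real^d$. The sum
$H(\mat{x}) = \sum_{\mat{p} \in P} h(\norm{\mat{x}-\mat{p}})$ is positive exactly
when the distance from $\mat{x}$ to $P$ is less than $r$. At such points the
weights $\omega(\mat{x},\mat{p}) = h(\norm{\mat{x}-\mat{p}})/H(\mat{x})$ are
$C^1$, are nonnegative, and sum to 1 over $P$.

For $\mat{p} \in P$, let $\mat{T}_\mat{p}$ be a $d \times m$ matrix whose columns
are an orthonormal basis of the estimated tangent space. Form the averages
\[
\mat{a}_\mat{x} = \sum_{\mat{p} \in P} \omega(\mat{x},\mat{p})\,\mat{p},
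\qquad
\mat{C}_\mat{x} = \sum_{\mat{p} \in P} \omega(\mat{x},\mat{p})\,
\mat{T}_\mat{p}^{}\mat{T}_\mat{p}^t .
\]
Let the columns of $\mat{B}_\mat{x}$ be orthonormal eigenvectors of
$\mat{C}_\mat{x}$ for its $d-m$ smallest eigenvalues, and let $L_\mat{x}$ be
their span. The function of Cheng and Chiu is
\[
\varphi(\mat{x}) = \mat{B}_\mat{x}^t(\mat{x}-\mat{a}_\mat{x}),
\]
with $\varphi(\mat{x}) = \mat{0}$ where $H(\mat{x}) = 0$. It depends only on the
sample points within distance $r$ of $\mat{x}$.

The basis $\mat{B}_\mat{x}$ need not vary continuously. We therefore work with
the orthogonal projector $\mat{Q}_\mat{x} = \mat{B}_\mat{x}^{}\mat{B}_\mat{x}^t$
onto $L_\mat{x}$ and with
\[
F(\mat{x}) = \mat{B}_\mat{x}\,\varphi(\mat{x})
= \mat{Q}_\mat{x}(\mat{x}-\mat{a}_\mat{x}).
\]
The functions $F$ and $\varphi$ have the same zeros.

\section{Preliminaries}

\subsection{Definitions}

We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm
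of a matrix, $B(\mat{x},s)$ for a closed ball, and $\mat{J}_f$ for the Jacobian
of $f$. Constants hidden in $O(\cdot)$ are absolute.

For $\mat{z} \in \mani$, the tangent and normal spaces are $T_\mat{z}$ and
$N_\mat{z}$, and $\Pi_\mat{z}$ is the orthogonal projector onto $N_\mat{z}$. A
point $\mat{x}$ at distance less than 1 from $\mani$ has a unique nearest point
$\nu(\mat{x})$ in $\mani$. For subspaces $V$ and $W$ of equal dimension,
$\sin\angle(V,W)$ is the largest distance from a unit vector of $V$ to $W$. It
equals the norm of the difference of their orthogonal projectors~\cite{golub},
so it is unchanged by passing to orthogonal complements.

We fix three quantities, making no attempt to optimize the constants:
\[
\ell_0 = \frac{\gamma}{200\sqrt{m}\,\kappa^{1/(2m)}}, \qquad
\rho = 1000\,r^2, \qquad
\delta = \frac{\rho}{\ell_0} = 2\cdot 10^5\, m^{5/2}\kappa^{1/(2m)}\gamma .
\]
Throughout the paper we assume that
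$\eps \leq \eps_0 = 10^{-7}m^{-5/2}\kappa^{-1/(2m)}$. As $\kappa \geq 1$, this
gives
\begin{equation}
150\,r \leq \delta \leq 1/10, \qquad \ell_0 \leq \eps/50, \qquad
\rho = \delta\ell_0 \leq \eps/500.
\label{eq:small}
\end{equation}

Given an open set $U \subset \real^d$ and a length $\ell > 0$, define for a
vector- or matrix-valued $C^1$ function $f$ on $U$
\[
\tnorm{f} = \sup_{\mat{x} \in U} \norm{f(\mat{x})}
+ \ell \sup_{\mat{x} \in U,\ \norm{\mat{v}}=1} \norm{\partial_\mat{v} f(\mat{x})}.
\]
This is the usual $C^1$ norm up to scaling, so the functions on which it is
finite form a Banach space. For a constant function it agrees with
$\norm{\cdot}$. The product rule gives $\tnorm{fg} \leq \tnorm{f}\cdot\tnorm{g}$.

\subsection{Basic results}

The only geometric input is the following. Parts (i) and (iii) are due to
Federer~\cite[Theorems~4.18 and~4.8]{federer}. Part (ii), in this sharp form, is
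due to Boissonnat, Lieutier and Wintraecken~\cite{BLW}.

\begin{lemma}[\cite{BLW,federer}]
\label{lem:reach}
Let $\mat{y},\mat{z} \in \mani$.
\begin{emromani}
\item $\norm{\Pi_\mat{z}(\mat{y}-\mat{z})} \leq \norm{\mat{y}-\mat{z}}^2/2$.
\item $\sin\bigl(\angle(T_\mat{y},T_\mat{z})/2\bigr) \leq
\norm{\mat{y}-\mat{z}}/2$. In particular,
$\norm{\Pi_\mat{y}-\Pi_\mat{z}} \leq \norm{\mat{y}-\mat{z}}$.
\item The map $\nu$ is continuous on the points at distance less than $1$ from
$\mani$. If $\norm{\mat{x}-\mat{z}} < 1$, then $\nu(\mat{x}) = \mat{z}$ if and
only if $\mat{x}-\mat{z} \in N_\mat{z}$.
\end{emromani}
\end{lemma}

The next lemma supplies the spectral gap, the accuracy of a spectral projector,
its differentiability, and a bound on its derivative. It holds for any $U$ and
$\ell$.

\begin{lemma}
\label{lem:projector}
Let $\Pi$ be a constant orthogonal projector of rank $n$. Let $\mat{K}$ be a
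$C^1$ function on $U$ whose values are symmetric matrices, and suppose that
$\tnorm{\mat{K}-\Pi} \leq \eta < 1/25$. Then each $\mat{K}(\mat{x})$ has exactly
$n$ eigenvalues above $1/2$, counted with multiplicity. The orthogonal projector
$\mat{Q}(\mat{x})$ onto the span of their eigenvectors is $C^1$ in $\mat{x}$,
and $\tnorm{\mat{Q}-\Pi} \leq 25\eta$.
\end{lemma}

\begin{proof}
With $\mat{D} = \mat{K}-\Pi$, we have
$\mat{K}-\mat{K}^2 = (\mat{I}-\Pi)\mat{D} - \mat{D}\Pi - \mat{D}^2$, so
$\tnorm{\mat{K}-\mat{K}^2} \leq 3\eta < 1/8$. Also
$\tnorm{\mat{K}-\frac12\mat{I}} \leq \frac12 + \eta \leq 1$ and
$\binom{2k}{k} \leq 4^k$. Hence the series
\[
\mat{S} = \mat{K} + \bigl(\mat{K}-\tfrac12\mat{I}\bigr)
\sum_{k \geq 1} \binom{2k}{k} (\mat{K}-\mat{K}^2)^k
\]
converges in $\tnorm{\cdot}$ to a $C^1$ function, and
$\tnorm{\mat{S}-\Pi} \leq \eta + \sum_{k \geq 1} (12\eta)^k \leq 25\eta$.

An eigenvalue $\lambda$ of $\mat{K}(\mat{x})$ has $|\lambda-\lambda^2| < 1/8$,
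so the binomial series gives
\[
\sum_{k \geq 0} \binom{2k}{k}(\lambda-\lambda^2)^k
= (1-4\lambda+4\lambda^2)^{-1/2} = \frac{1}{|2\lambda-1|}.
\]
Thus $\mat{S}(\mat{x})$ multiplies an eigenvector for $\lambda$ by
$\frac12 + (\lambda-\frac12)/|2\lambda-1|$, which is 1 if $\lambda > 1/2$ and 0
if $\lambda < 1/2$. That is, $\mat{S} = \mat{Q}$. Finally,
$\norm{\mat{Q}(\mat{x})-\Pi} < 1$, so each of these two projectors is injective
on the range of the other, and their ranks agree.
\end{proof}

\section{Variation of the weights}

This section shows that $\ell_0$ is a length over which the weights change by a
bounded amount. It is the only place where the sampling conditions are used.

\begin{lemma}
\label{lem:weights}
If $\mat{z} \in \mani$ and $\mat{x} \in B(\mat{z},2\eps)$, then
$H(\mat{x}) \geq 1/16$ and
$\sum_{\mat{p} \in P} \norm{\nabla\omega(\mat{x},\mat{p})} \leq 1/\ell_0$.
\end{lemma}

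\begin{proof}
Write $h_\mat{p} = h(\norm{\mat{x}-\mat{p}})$ and $H = H(\mat{x})$. Some sample
point is within $3\eps$ of $\mat{x}$, so
$H \geq \bigl(1-\frac{3}{4m}\bigr)^{2m} \geq 1/16$ by Bernoulli's inequality.

Let $n$ be the number of sample points with $h_\mat{p} > 0$. They lie in
$B(\mat{z},2r)$. By Lemma~\ref{lem:reach}(i) and \eqref{eq:small}, each is within
$2r^2 \leq \eps/2$ of the $m$-ball $B(\mat{z},2r) \cap (\mat{z}+T_\mat{z})$. By
the usual volume argument, this $m$-ball is covered by at most
$(1+8r/\eps)^m \leq (33m)^m$ balls of radius $\eps/2$. The concentric balls of
radius $\eps$ cover all $n$ points, so $n \leq \kappa(33m)^m$.

For $t \in [0,1]$, we have $(2m+1)t \leq 1+2mt$ and
$(1+2mt)^{1/(2m)} \leq 1+t \leq 2$. So \eqref{eq:h} yields
$|h'| \leq (4/\gamma)\,h^{1-1/(2m)}$. The quotient rule and H\"older's inequality
now give
\[
\sum_{\mat{p}} \norm{\nabla\omega(\mat{x},\mat{p})}
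\leq \frac{2}{H}\sum_{\mat{p}} \norm{\nabla h_\mat{p}}
\leq \frac{8}{\gamma H}\sum_{\mat{p}} h_\mat{p}^{1-1/(2m)}
\leq \frac{8}{\gamma}\Bigl(\frac{n}{H}\Bigr)^{1/(2m)}.
\]
The right-hand side is at most
$32\sqrt{33m}\,\kappa^{1/(2m)}/\gamma \leq 1/\ell_0$.
\end{proof}

\section{Accuracy of $F$}

For $\mat{z} \in \mani$, define the error $E_\mat{z}$ by
\begin{equation}
F(\mat{x}) = \Pi_\mat{z}(\mat{x}-\mat{z}) + E_\mat{z}(\mat{x}).
\label{eq:E}
\end{equation}
The following bound on $E_\mat{z}$ is the main step of the paper.

\begin{lemma}
\label{lem:main}
Let $\mat{z} \in \mani$, and let $U \subset B(\mat{z},r)$ be an open set on which
$H > 0$. Let $\ell \in (0,r]$ be such that
$\sum_{\mat{p} \in P} \norm{\nabla\omega(\mat{x},\mat{p})} \leq 1/\ell$ on $U$.
Then $\mat{Q}_\mat{x}$ and $E_\mat{z}(\mat{x})$ are $C^1$ functions of
$\mat{x} \in U$, and
\[
\tnorm{\mat{Q}_\mat{x}-\Pi_\mat{z}} \leq 150\,r, \qquad
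\tnorm{E_\mat{z}} \leq \rho .
\]
\end{lemma}

\begin{proof}
Only sample points in $B(\mat{z},2r)$ have nonzero weight on $U$. For such a
point $\mat{p}$, the tangent estimate and Lemma~\ref{lem:reach}(i),(ii) give
\[
\norm{(\mat{I}-\mat{T}_\mat{p}^{}\mat{T}_\mat{p}^t) - \Pi_\mat{z}} \leq r+2r,
\qquad
\norm{\mat{p}-\mat{z}} \leq 2r,
\qquad
\norm{\Pi_\mat{z}(\mat{p}-\mat{z})} \leq 2r^2 .
\]
By the choice of $\ell$, constants $\mat{c}_\mat{p}$ of norm at most $s$ satisfy
$\tnorm{\sum_\mat{p} \omega(\mat{x},\mat{p})\,\mat{c}_\mat{p}} \leq 2s$. As the
weights sum to 1, averaging the three bounds gives
\[
\tnorm{(\mat{I}-\mat{C}_\mat{x}) - \Pi_\mat{z}} \leq 6r,
\qquad
\tnorm{\mat{a}_\mat{x}-\mat{z}} \leq 4r,
\qquad
\tnorm{\Pi_\mat{z}(\mat{a}_\mat{x}-\mat{z})} \leq 4r^2 .
\]
Apply Lemma~\ref{lem:projector} to $\mat{I}-\mat{C}_\mat{x}$ with $\eta = 6r$.
It shows that exactly $d-m$ eigenvalues of $\mat{C}_\mat{x}$ lie below $1/2$. So
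the projector in that lemma is $\mat{Q}_\mat{x}$, and
$\tnorm{\mat{Q}_\mat{x}-\Pi_\mat{z}} \leq 150\,r$. Next,
$\tnorm{\mat{x}-\mat{z}} \leq r+\ell \leq 2r$, so
$\tnorm{\mat{x}-\mat{a}_\mat{x}} \leq 6r$. The identity
\[
E_\mat{z}(\mat{x}) = (\mat{Q}_\mat{x}-\Pi_\mat{z})(\mat{x}-\mat{a}_\mat{x})
- \Pi_\mat{z}(\mat{a}_\mat{x}-\mat{z})
\]
now gives $\tnorm{E_\mat{z}} \leq 150\,r \cdot 6r + 4r^2 \leq \rho$.
\end{proof}

Let $U_\mat{z}$ be the open ball of radius $2\eps$ about $\mat{z}$. By
Lemma~\ref{lem:weights}, we may take $U = U_\mat{z}$ and $\ell = \ell_0$ in
Lemma~\ref{lem:main}. With \eqref{eq:small}, we find that $F$ is $C^1$ on
$U_\mat{z}$, and that for all $\mat{x} \in U_\mat{z}$,
\begin{equation}
\norm{\mat{Q}_\mat{x}-\Pi_\mat{z}} \leq \delta, \qquad
\norm{E_\mat{z}(\mat{x})} \leq \rho, \qquad
\norm{\mat{J}_{E_\mat{z}}(\mat{x})} \leq \delta .
\label{eq:key}
\end{equation}
Since $U_\mat{z}$ is convex, $E_\mat{z}$ is $\delta$-Lipschitz on it.

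\section{Faithful reconstruction}

We now read off the theorem from \eqref{eq:key}.

\begin{theorem}
\label{thm:main}
Let $\mani \subset \real^d$ be a compact smooth $m$-manifold with unit reach and
no boundary. Let $P$ be a uniform $(\eps,\kappa)$-sample of $\mani$, let
$\gamma = 4\eps$, and let $\varphi$ be built as in Section~\ref{sec:def} from
tangent estimates with angular error at most $m\gamma$. If
$\eps \leq 10^{-7}m^{-5/2}\kappa^{-1/(2m)}$, then the following hold.
\begin{emromani}
\item The map $\nu$ takes $Z_\varphi \cap \widehat{\mani}$ homeomorphically onto
$\mani$.
\item The sets $Z_\varphi \cap \widehat{\mani}$ and $\mani$ are at Hausdorff
distance at most $\rho = O(m^2\gamma^2)$.
\item Near each $\mat{x} \in Z_\varphi \cap \widehat{\mani}$, the set $Z_\varphi$
is a $C^1$ manifold of dimension $m$. The angle between its normal space at
$\mat{x}$ and $N_{\nu(\mat{x})}$ is at most
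$\arcsin\delta = O(m^{5/2}\kappa^{1/(2m)}\gamma)$.
\end{emromani}
\end{theorem}

\begin{proof}
Let $\mat{z} \in \mani$ and $\mat{x} \in U_\mat{z}$. If
$\Pi_\mat{z}F(\mat{x}) = \mat{0}$, then
$F(\mat{x}) = (\mat{Q}_\mat{x}-\Pi_\mat{z})F(\mat{x})$, which forces
$F(\mat{x}) = \mat{0}$ by \eqref{eq:key}. So within $U_\mat{z}$, the set
$Z_\varphi$ is given by the equation $\Pi_\mat{z}F(\mat{x}) = \mat{0}$, that is,
\begin{equation}
\Pi_\mat{z}(\mat{x}-\mat{z}) + \Pi_\mat{z}E_\mat{z}(\mat{x}) = \mat{0}.
\label{eq:zero}
\end{equation}

We prove (i) and (ii) together. By Lemma~\ref{lem:reach}(iii), the points of
$\widehat{\mani}$ that $\nu$ sends to $\mat{z}$ are the points $\mat{z}+\mat{n}$
with $\mat{n}$ in the disk $N_\mat{z} \cap B(\mat{0},\eps)$. For these,
\eqref{eq:zero} reads
\[
\mat{n} = -\Pi_\mat{z}E_\mat{z}(\mat{z}+\mat{n}).
\]
The right-hand side lies in $N_\mat{z}$, has norm at most $\rho \leq \eps$, and
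is $\delta$-Lipschitz in $\mat{n}$. It is thus a contraction of the disk into
itself. So there is exactly one solution, and it has $\norm{\mat{n}} \leq \rho$.
Hence $\nu$ is a bijection from $Z_\varphi \cap \widehat{\mani}$ to $\mani$ that
moves no point by more than $\rho$, which proves (ii). The balls $U_\mat{z}$
cover the compact set $\widehat{\mani}$ and $F$ is continuous on each, so
$Z_\varphi \cap \widehat{\mani}$ is compact. A continuous bijection from it to
$\mani$ is therefore a homeomorphism, which proves (i).

For (iii), take $\mat{z} = \nu(\mat{x})$. The left-hand side of \eqref{eq:zero}
is a $C^1$ map from $U_\mat{z}$ to $N_\mat{z}$. Its Jacobian
$\Pi_\mat{z} + \Pi_\mat{z}\mat{J}_{E_\mat{z}}(\mat{x})$ is onto, because on
$N_\mat{z}$ it differs from the identity by at most $\delta < 1$. By the implicit
function theorem, $Z_\varphi$ is a $C^1$ manifold of dimension $m$ near
$\mat{x}$, and its tangent space is the kernel of this Jacobian. A unit vector
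$\mat{u}$ in the kernel has
$\norm{\Pi_\mat{z}\mat{u}} =
\norm{\Pi_\mat{z}\mat{J}_{E_\mat{z}}(\mat{x})\,\mat{u}} \leq \delta$. So the
tangent space makes an angle at most $\arcsin\delta$ with $T_\mat{z}$, and the
two normal spaces make the same angle.
\end{proof}

Theorem~\ref{thm:main} contains~\cite[Theorem~6.1]{CC}. Indeed,
$m^2\gamma^2 \leq m^{5/2}\gamma^2$, and
$m^{5/2}\kappa^{1/(2m)}\gamma \leq m^2\sqrt{\kappa\gamma}$ because
$m\gamma \leq 1$. That theorem treats $\kappa$ as a constant and lets the
threshold decrease with $d$. As $m < d$, the value $10^{-7}d^{-5/2}\kappa^{-1/2}$
is a valid threshold of this kind.

\section{Projection operator}

The projection operator of~\cite{CC} is the iteration
\[
\mat{x}_{i+1} = \mat{x}_i +
\mat{B}_{\mat{x}_i}^{}\mat{B}_{\mat{x}_i}^t(\mat{a}_{\mat{x}_i}-\mat{x}_i)
= \mat{x}_i - F(\mat{x}_i).
\]
Its first step is defined when $H(\mat{x}_0) > 0$, that is, when the distance
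from $\mat{x}_0$ to $P$ is less than $m\gamma$. We recover the convergence
result~\cite[Theorem~7.1]{CC}, with $O(m^2\gamma^2)$ in place of its bound
$O(m^{7/2}\gamma^2)$.

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, let $\mat{x}_0$ be at distance
less than $m\gamma$ from $P$. Then the iterates converge to a point of
$Z_\varphi \cap \widehat{\mani}$, and
$\norm{\mat{x}_i-\nu(\mat{x}_0)} \leq 4\rho = O(m^2\gamma^2)$ for all $i \geq 1$.
\end{theorem}

\begin{proof}
Let $\mat{z} = \nu(\mat{x}_0)$, so that $\norm{\mat{x}_0-\mat{z}} < r$.
Lemma~\ref{lem:main} applies to a small ball $U$ about $\mat{x}_0$ and a small
enough $\ell$, and it gives $\norm{E_\mat{z}(\mat{x}_0)} \leq \rho$. Since
$\mat{x}_0-\mat{z} \in N_\mat{z}$, equation \eqref{eq:E} gives
$\mat{x}_1 = \mat{z} - E_\mat{z}(\mat{x}_0)$. So
$\norm{\mat{x}_1-\mat{z}} \leq \rho$, and $\norm{F(\mat{x}_1)} \leq 2\rho$ by
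\eqref{eq:E} and \eqref{eq:key}.

Suppose that $\mat{x}_j \in U_\mat{z}$ and
$\norm{F(\mat{x}_j)} \leq 2\rho(2\delta)^{j-1}$ for $1 \leq j \leq i$. Summing
the steps gives
$\norm{\mat{x}_{i+1}-\mat{z}} \leq \rho + 2\rho/(1-2\delta) \leq 4\rho < \eps$,
so $\mat{x}_{i+1} \in U_\mat{z}$. Subtract \eqref{eq:E} at $\mat{x}_i$ from
\eqref{eq:E} at $\mat{x}_{i+1}$, and use
$F(\mat{x}_i) = \mat{Q}_{\mat{x}_i}F(\mat{x}_i)$. The result is
\[
F(\mat{x}_{i+1}) = (\mat{Q}_{\mat{x}_i}-\Pi_\mat{z})F(\mat{x}_i)
+ E_\mat{z}(\mat{x}_{i+1}) - E_\mat{z}(\mat{x}_i).
\]
By \eqref{eq:key}, $\norm{F(\mat{x}_{i+1})} \leq 2\delta\norm{F(\mat{x}_i)}$,
which completes the induction. The steps decay geometrically, so the iterates
converge in $B(\mat{z},4\rho) \subset \widehat{\mani}$. By continuity, $F$
vanishes at the limit.
\end{proof}

In particular, the whole iteration uses only sample points within
$2r+4\rho \leq 3m\gamma$ of $\mat{x}_0$.

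\section{Conclusion}

The guarantees for the function of Cheng and Chiu all follow from one fact: near
each point of $\mani$, its basis-free version is $C^1$-close to the normal
displacement from the tangent plane. The form of $h$ enters the estimates only
through Lemma~\ref{lem:weights}, so the argument carries over to other
normalized $C^1$ weights that have the same support and obey that lemma's
gradient bound. We do not know the best dependence on $m$ in the angular error
or in the threshold for $\eps$.

\end{document}
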